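\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ul}{\underline}
\renewcommand{\arraystretch}{1.35}

\title[Degenerate Principal Series of $E_6$]{Intertwining Operators and the Degenerate Principal Series of $p$-adic Groups of Type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
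\subjclass[2020]{22E50, 20G41}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halawi and Segal which determines the reducibility, the socle and the cosocle of the degenerate principal series of the split, simply-connected $p$-adic group of type $E_6$. Their computer calculations are replaced by a lemma on $\SL_3$ and a list of $32$ simple reflections, which serves all inducing characters at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split $p$-adic group and let $P$ be a maximal parabolic subgroup with Levi subgroup $M$. The representations $\pi=i_M^G\Omega$ obtained by normalized induction from characters $\Omega$ of $M$ form the degenerate principal series. There are two basic questions about them:
\begin{itemize}
\item For which $\Omega$ does $\pi$ reduce?
\item What are its socle and cosocle, that is, its largest semi-simple subrepresentation and quotient?
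\end{itemize}

For the simply-connected group of type $E_6$, both were answered by Halawi and Segal \cite{HS}. This paper gives a new proof of their theorem. The full statement is Theorem \ref{Thm:main}, and its answer to the second question reads as follows.

\begin{Cor}
Let $G$ be split and simply-connected of type $E_6$. The socle and the cosocle of $\pi$ are irreducible, unless $\Omega=(\chi|\cdot|^{\pm1/2})\circ\omega_4$, where $\chi$ has order $3$ and $\omega_4$ is the fundamental weight of the branch node. In that case one of the two is irreducible and the other is a sum of three inequivalent irreducible representations.
\end{Cor}

The proof in \cite{HS} goes through the non-regular characters one by one. At each of them a computer lists the exponents of $\pi$, of which there are up to $720$, compares them with those of other induced representations, and propagates their multiplicities by branching rules from Levi subgroups of types $A_1$, $A_2$, $A_3$ and $D_4$.

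We derive the theorem from one statement: \emph{if the real part of $\Omega$ is non-positive, then the normalized intertwining operator embeds $\pi$ in a principal series induced from an anti-dominant character.} The socle of such a principal series is described by classical theorems, and the same embedding shows that the points of reducibility are the zeros of the Gindikin--Karpelevich product. The embedding itself is built one simple reflection at a time. No list of exponents is needed, and there is no restriction on the ramification of $\Omega$ or on the residual characteristic.

The following earlier works are the closest to ours.
\begin{itemize}
\item In \cite{HS}, an embedding in an anti-dominant principal series is used at two points which the algorithm leaves open. We take this idea from there and prove that it works at every point. The algorithm was later applied to $E_7$ and $E_8$ in \cite{HS7,HS8}.
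\item Parabolic subgroups with Abelian unipotent radical were treated by Weissman \cite{Wei}.
\item The shape of the reducibility criterion \eqref{Eq:red} is not new. The Aubert dual \cite{Aub} of $\pi$ is induced from a twisted Steinberg representation, and the reducibility of generic standard modules is known from the Langlands--Shahidi method \cite{CS,HM,HO}. For graded Hecke algebras, Barbasch and Ciubotaru \cite{BC} obtain the same formula from Lusztig's geometric classification. For a global analogue see \cite[\S1.1]{Heg}.
\item The generalized injectivity conjecture of \cite{CS}, proved by Solleveld \cite{Sol} by geometric methods, places the generic constituent of a standard module in its socle. That statement does not bound the length of the socle.
\end{itemize}
None of these results is used below. The classical facts on which we do rely are stated in Section \ref{Sec:prelim}.

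The plan of the paper is the following:
\begin{itemize}
\item Section \ref{Sec:prelim} fixes notation and recalls these facts.
\item Section \ref{Sec:method} draws the consequences of the embedding and gives rules for constructing it.
\item Section \ref{Sec:E6} specializes to $E_6$ and proves Theorem \ref{Thm:main}.
\item Appendix \ref{App:A2} proves the lemma on $\SL_3$.
\item Appendix \ref{App:chains} lists the reflections which produce the embedding.
\end{itemize}

\section{Preliminaries and Notations}\label{Sec:prelim}

Let $F$ be a non-Archimedean local field, with ring of integers $\cO$, uniformizer $\varpi$, residue field $\mathbb{F}_q$ and normalized absolute value $\nu$. Let $G$ be the group of $F$-points of a simple, simply-connected, simply-laced Chevalley group, with Borel subgroup $B=TU$. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, the positive roots and the simple roots, and $\rho$ for the half-sum of $\Phi^+$. The Weyl group is $W$, its longest element is $w_0$, and $\gen{\cdot,\cdot}$ is the invariant inner product for which the roots have square length $2$. Put
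\[
\Inv(w)=\{\beta\in\Phi^+ \mid w\beta<0\}.
\]
For a standard Levi subgroup $L$ we use the symbols $\Phi_L$, $\Delta_L$, $\rho_L$, $W_L$, $w_{0,L}$, and we put $W^L=\{w\in W\mid w\Delta_L\subset\Phi^+\}$. For $\alpha\in\Delta$, let $L_\alpha$ be the Levi subgroup with simple root $\alpha$ and let $H_\alpha\cong\SL_2(F)$ be its derived group.

For a character $\mu$ of $T$ and $\beta\in\Phi$ let $\mu_\beta=\mu\circ\beta^\vee$. The real vector $\Real\mu$ is defined by $|\mu_\beta|=\nu^{\gen{\Real\mu,\beta}}$, and $\mu$ is \emph{anti-dominant} if $\gen{\Real\mu,\beta}\le0$ for all $\beta>0$. Let $W_\mu$ be the stabilizer of $\mu$, and let $W^0_\mu\subset W_\mu$ be the subgroup generated by the reflections $s_\beta$ with $\mu_\beta=1$.

Let $P$ be a standard maximal parabolic subgroup, $M$ its Levi subgroup and $\omega$ the corresponding fundamental weight. Every character of $M$ is uniquely of the form $\Omega=(\chi\nu^s)\circ\omega$, with $\chi$ a unitary character of $F^\times$ and $s\in\R$. Throughout,
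\[
\pi=I_P(\chi,s)=i_M^G\Omega\ \subset\ i_T^G\lambda,\qquad \lambda=\Omega|_T\cdot\delta_{B\cap M}^{-1/2}.
\]
As in \cite{HS}, $\pi$ is called \emph{regular} if $W_\lambda$ is trivial. A root $\beta$ has a height $h(\beta)=\gen{\rho,\beta}$ and a \emph{level} $n(\beta)=\gen{\omega,\beta}$. Define $t_0$ by $\rho=\rho_M+t_0\omega$, and let $t=s+t_0$. Then
\begin{equation}\label{Eq:lambda}
\Real\lambda=s\omega-\rho_M=t\omega-\rho,\qquad \lambda_\beta=\chi^{n(\beta)}\nu^{\,n(\beta)t-h(\beta)} .
\end{equation}
The longest element of $W^M$ is $w_P=w_0w_{0,M}$. Its inversion set is $\Phi_P=\Phi^+\setminus\Phi_M$.

Besides the theory of root systems \cite{Bou}, we use the following four facts.

\medskip\noindent
\textbf{(F1) Jacquet modules} (\cite{BZ}, \cite[\S\S3, 4, 6]{Cas}). The normalized Jacquet functor $r_T^G$ is exact and left adjoint to $i_T^G$. The composition factors of $r_T^G\sigma$ are called the \emph{exponents} of $\sigma$. In particular, every non-zero subrepresentation of $i_T^G\mu$ has the exponent $\mu$. The exponents of $i_L^G\tau$, with multiplicity, are the $w\mu$ with $w\in W^L$ and $\mu$ an exponent of $\tau$. For $\pi$ this comes from the filtration by support, in which the orbit $Pw^{-1}B$ contributes $w\lambda$; the open orbit is that of $w=w_P$. If $\mu$ is an exponent of an admissible $\sigma$, then $w_0\mu^{-1}$ is an exponent of its contragredient $\widetilde\sigma$.

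\medskip\noindent
\textbf{(F2) Intertwining operators} (\cite[Ch.~I]{Keys}, \cite[\S IV]{Wal}). With $\overline U$ opposite to $U$, the integral
\[
A_w(\mu)f(g)=\int_{U\cap w\overline Uw^{-1}}f(w^{-1}xg)\,dx
\]
continues to a meromorphic family of maps $i_T^G\mu\to i_T^G(w\mu)$. For a character $\xi$ of $F^\times$, let $\zeta(\xi)=(1-\xi(\varpi))^{-1}$ if $\xi$ is unramified and $\zeta(\xi)=1$ otherwise. Put
\[
c_w(\mu)=\prod_{\beta\in\Inv(w)}\frac{\zeta(\mu_\beta)}{\zeta(\nu\mu_\beta)},\qquad N_w(\mu)=c_w(\mu)^{-1}A_w(\mu).
\]
For all $v,w\in W$,
\begin{equation}\label{Eq:cocycle}
N_{vw}(\mu)\doteq N_v(w\mu)N_w(\mu),
\end{equation}
where $\doteq$ is equality up to a holomorphic, nowhere vanishing scalar factor. For $\alpha\in\Delta$, the operator $N_{s_\alpha}$ is holomorphic at $\mu$ if $\mu_\alpha\ne\nu^{-1}$, and bijective if $\mu_\alpha\neq\nu^{\pm1}$. If $\mu_\alpha=\nu$, its kernel and image are
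\begin{align*}
K_\alpha(\mu)&=\Big\{f\in i_T^G\mu\ \Big|\ \int_{H_\alpha(\cO)}f(kg)\,dk=0\text{ for all }g\in G\Big\},\\
V_\alpha(s_\alpha\mu)&=\{f\in i_T^G(s_\alpha\mu)\mid f\text{ is left }H_\alpha\text{-invariant}\},
\end{align*}
and $K_\alpha(\mu)$ is induced from a twisted Steinberg representation of $L_\alpha$, whose only exponent is $\mu$.

We say that $N_w(\mu)$ is \emph{defined} if $\mu_\beta\ne\nu^{-1}$ for all $\beta\in\Inv(w)$. Factoring along a reduced word shows that $N_w$ is then holomorphic at $\mu$, and that it is bijective if also $\mu_\beta\ne\nu$ for all $\beta\in\Inv(w)$.

\medskip\noindent
\textbf{(F3) Anti-dominant principal series.} Let $\mu$ be anti-dominant, and let $L$ be the standard Levi subgroup whose roots are those orthogonal to $\Real\mu$. Then $W_\mu\subset W_L$, and $i_T^L\mu$ is a twist of a tempered unitary representation, hence semi-simple. By the Knapp--Stein dimension theorem (\cite{Sil}; see also \cite[Ch.~I, \S3]{Keys}), its endomorphism algebra has dimension $[W_\mu:W_\mu^0]$. By the Langlands classification \cite[Ch.~XI, \S2]{BW}, in contragredient form, if $\tau$ is an irreducible summand of $i_T^L\mu$, then $i_L^G\tau$ has a unique irreducible subrepresentation. It occurs once in $i_L^G\tau$ and determines the class of $\tau$.

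\medskip\noindent
\textbf{(F4) Iwahori-fixed vectors} (\cite[\S2]{Cas2}). A non-zero subrepresentation of an unramified principal series contains a non-zero Iwahori-fixed vector.

\section{Method Outline}\label{Sec:method}

Call $w\in W$ \emph{faithful} if $N_w(\lambda)$ is defined and injective on $\pi$. The method revolves around the following property of $\pi$:
\begin{equation}\tag{E}\label{E}
\text{there is a faithful $u\in W$ such that $u\lambda$ is anti-dominant.}
\end{equation}
It has four parts:
\begin{enumerate}
\item Determine the cosocle when $s<0$.
\item Assuming \eqref{E}, determine the socle.
\item Assuming \eqref{E} and $s<0$, decide whether $\pi$ is reducible.
\item Give rules by which \eqref{E} can be verified.
\end{enumerate}

\subsection{Part I - Irreducible Quotients}

The uniqueness of the quotient in the next lemma is known (see \cite{BJ}). We include the short proof.

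\begin{Lem}\label{Lem:quot}
Let $s<0$.
\begin{enumerate}
\item The cosocle of $\pi$ is irreducible and occurs once in $\pi$.
\item If $\pi$ embeds in $i_T^G(w_P\lambda)$, then $\pi$ is irreducible.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that the exponent $w_P\lambda$ occurs once in $\pi$. Suppose that $w\lambda=w_P\lambda$ with $w\in W^M$, and put $v=w_P^{-1}w$. Since $v\Phi_M^+\subset w_P^{-1}\Phi^+=\Phi_M^+\cup(-\Phi_P)$, we have $\gen{v\rho_M,\omega}\le0$. Pairing the equation $v(s\omega-\rho_M)=s\omega-\rho_M$ with $\omega$ gives
\[
\gen{v\rho_M,\omega}=s\gen{v\omega-\omega,\omega}=-\tfrac s2\|v\omega-\omega\|^2 .
\]
Hence $v\omega=\omega$, so $v\in W_M$ and $w=w_P$.

If $\sigma$ is an irreducible quotient of $\pi$, then $\widetilde\sigma\subset i_M^G\Omega^{-1}$ has the exponent $\Omega^{-1}\delta_{B\cap M}^{-1/2}=(w_{0,M}\lambda)^{-1}$. By (F1), $\sigma$ has the exponent $w_P\lambda$. This proves (1).

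In the situation of (2), let $\pi'$ be a proper non-zero subrepresentation. It has the exponent $w_P\lambda$ by (F1). So does $\pi/\pi'$, which has an irreducible quotient. This contradicts the first paragraph.
\end{proof}

\subsection{Part II - Irreducible Subrepresentations}

The first assertion of the following lemma also appears in \cite{HS}.

\begin{Lem}\label{Lem:ad}
\leavevmode
\begin{enumerate}
\item Every anti-dominant $\mu\in W\lambda$ is an exponent of multiplicity $|W_\lambda|$, both of $\pi$ and of $i_T^G\mu$.
\item Let $\mu$ be any character of $T$. If $v\mu$ is anti-dominant, then $N_v(\mu)$ is defined and its kernel has no anti-dominant exponent.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $w\lambda=\mu$ and $\gamma\in\Delta_M$, then $\gen{\Real\mu,w\gamma}=-1$, so $w\gamma>0$. Thus every such $w$ lies in $W^M$, and (F1) applies.

(2) For $\beta\in\Inv(v)$ we have $\gen{\Real\mu,\beta}=\gen{\Real v\mu,v\beta}\ge0$, so $N_v(\mu)$ is defined. Factoring it along a reduced word, we see that its kernel has a filtration whose graded pieces embed in spaces $K_\alpha(\mu')$ with $\mu'_\alpha=\nu$. The exponents of $K_\alpha(\mu')$ are the $x\mu'$ with $x\alpha>0$. None is anti-dominant, since $\gen{\Real x\mu',x\alpha}=1$.
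\end{proof}

\begin{Prop}\label{Prop:socle}
Assume \eqref{E}. If $W_\lambda=W_\lambda^0$, then the socle of $\pi$ is irreducible. If $|W_\lambda|=3$, then it is a sum of three inequivalent irreducible representations. In both cases each summand occurs once in $\pi$.
\end{Prop}

\begin{proof}
Regard $\pi$ as a subrepresentation of $i_T^G\mu$, where $\mu=u\lambda$. By Lemma \ref{Lem:ad}(1), $\mu$ is not an exponent of $(i_T^G\mu)/\pi$. It is an exponent of every irreducible subrepresentation of $i_T^G\mu$, so all of these lie in $\pi$. Hence $\pi$ and $i_T^G\mu$ have the same socle.

Now apply (F3). In the first case $i_T^L\mu$ is irreducible, and we are done. In the second case $W_\mu$ contains no reflection, so the endomorphism algebra of $i_T^L\mu$ is semi-simple of dimension $3$, that is, $\C^3$. Thus $i_T^L\mu$ has three inequivalent summands, and so does the socle. Each summand of the socle has the exponent $\mu$, whose total multiplicity is $3$, so each occurs once.
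\end{proof}

\subsection{Part III - Reducibility}

Keep $\chi$ fixed. Let $\lambda_z$ be obtained from $\lambda$ by replacing $s$ with a complex variable $z$, and put $c(z)=c_{w_P}(\lambda_z)$. The next argument is modeled on that of Casselman and Shahidi \cite{CS}, with anti-dominant exponents in place of Whittaker functionals. Its first step is a standard device due to Rallis (see \cite[\S4]{Sha}).

\begin{Prop}\label{Prop:red}
Assume \eqref{E} and $s<0$. Then $\pi$ is reducible if and only if $c(s)=0$.
\end{Prop}

\begin{proof}
Realize the representations $I_P(\chi,z)$ on one space by restriction to $G(\cO)$, and let $A(z)$ be the restriction of $A_{w_P}(\lambda_z)$ to this space. It is meromorphic in $z$, because none of the characters $(\lambda_z)_\beta$ with $\beta\in\Phi_P$ is constant in $z$.

We claim that $A(z)$ is holomorphic and non-zero at $z=s$. If $f$ is supported in the open orbit $Pw_P^{-1}B$, then the integral for $(A(z)f)(1)$ runs over a compact set independent of $z$. It is therefore entire, and it is non-zero at $s$ for suitable $f$. If $A(z)$ had a pole at $s$, its leading Laurent coefficient would be a non-zero $G$-map $A^*:\pi\to i_T^G(w_P\lambda)$. The functional $f\mapsto(A^*f)(1)$ would give a non-zero map $r_T^G\pi\to w_P\lambda$ which kills the contribution of the open orbit. Then $w_P\lambda$ would occur twice in $\pi$, which was excluded in the proof of Lemma \ref{Lem:quot}. The claim follows.

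Let $u$ be as in \eqref{E} and put $v=uw_P^{-1}$. By \eqref{Eq:cocycle},
\[
N_v(w_P\lambda_z)\,A(z)\doteq c(z)\,N_u(\lambda_z)\qquad\text{on } I_P(\chi,z).
\]
All three operators are holomorphic at $s$, by the claim and Lemma \ref{Lem:ad}(2). Since $N_u(\lambda)$ is injective on $\pi$, the function $c$ is holomorphic at $s$ too.

If $c(s)\ne0$, then $A(s)$ is injective, and $\pi$ is irreducible by Lemma \ref{Lem:quot}(2). If $c(s)=0$, then the non-zero quotient $A(s)\pi$ of $\pi$ lies in the kernel of $N_v(w_P\lambda)$. By Lemma \ref{Lem:ad} this quotient has no anti-dominant exponent, while $\pi$ has one. Hence $\pi$ is reducible.
\end{proof}

\subsection{Part IV - Injectivity Rules}

A simple root $\gamma$ is \emph{marked} for $w$ if $w^{-1}\gamma\in\Delta_M$.

\begin{Lem}\label{Lem:rules}
Let $w$ be faithful, let $\mu=w\lambda$, and let $\alpha\in\Delta$ satisfy $\gen{\Real\mu,\alpha}\ge0$. Then $s_\alpha w$ is faithful in each of the following cases.
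\begin{itemize}
\item \textbf{Case I:} $\gen{\Real\mu,\alpha}\neq1$.
\item \textbf{Case II:} some neighbor of $\alpha$ in the Dynkin diagram is marked for $w$.
\item \textbf{Case III:} there are simple roots $\delta_1,\dots,\delta_m$, orthogonal to each other and to $\alpha$, with $\gen{\Real\mu,\delta_j}\ge0$, such that, starting from $w$, each of the successive reflections in $\delta_1,\dots,\delta_m,\alpha$ falls under Case I or Case II.
\end{itemize}
\end{Lem}

\begin{proof}
The operator $N_{s_\alpha w}(\lambda)\doteq N_{s_\alpha}(\mu)N_w(\lambda)$ is defined, since $\Inv(s_\alpha w)\subset\Inv(w)\cup\{w^{-1}\alpha\}$. If $\mu_\alpha\neq\nu$, then $N_{s_\alpha}(\mu)$ is bijective. This settles Case I and lets us assume that $\mu_\alpha=\nu$.

In Case II, let $\gamma$ be the marked neighbor and let $\gamma_0=w^{-1}\gamma\in\Delta_M$, so that $ws_{\gamma_0}=s_\gamma w$. As $\gamma_0$ and $\gamma$ are both simple, $s_{\gamma_0}$ permutes $\Inv(w)$. Hence $N_w(s_{\gamma_0}\lambda)$ is defined, and
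\[
N_w(\lambda)\,N_{s_{\gamma_0}}(s_{\gamma_0}\lambda)\doteq N_{s_\gamma}(s_\gamma\mu)\,N_w(s_{\gamma_0}\lambda).
\]
Taking images, we find that $N_w(\lambda)$ maps $V_{\gamma_0}(\lambda)$ into $V_\gamma(\mu)$. Now $\pi\subset V_{\gamma_0}(\lambda)$, and $N_{s_\alpha}(\mu)$ is injective on $V_\gamma(\mu)$ by Lemma \ref{Lem:A2}. So $s_\alpha w$ is faithful.

In Case III, put $x=s_{\delta_m}\cdots s_{\delta_1}$. By the first two cases, $s_\alpha xw=xs_\alpha w$ is faithful. The operator $N_x(s_\alpha\mu)$ is defined, because $(s_\alpha\mu)_{\delta_j}=\mu_{\delta_j}$. The composite $N_x(s_\alpha\mu)N_{s_\alpha w}(\lambda)\doteq N_{xs_\alpha w}(\lambda)$ is injective on $\pi$, and therefore so is $N_{s_\alpha w}(\lambda)$.
\end{proof}

\begin{framed}
\noindent\textbf{Applying the rules:}

Given $w$, label the node $\alpha\in\Delta$ with the polynomial
\[
\gen{w(t\omega-\rho),\alpha}=n(w^{-1}\alpha)\,t-h(w^{-1}\alpha)
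\]
in $t$. Its value at $t=s+t_0$ is $\gen{\Real w\lambda,\alpha}$.
\begin{itemize}
\item For $w=1$, the node outside $\Delta_M$ has label $t-1$ and the others have label $-1$.
\item To pass from $w$ to $s_\alpha w$, add the label of $\alpha$ to the labels of its neighbors and then change its sign. (This is the numbers game of \cite{Moz}.)
\item A node is marked exactly when its label is the constant polynomial $-1$.
\end{itemize}
\end{framed}

\section{Degenerate Principal Series Representations of $E_6$}\label{Sec:E6}

From now on $G$ is of type $E_6$. We collect the data on roots and stabilizers required by Section \ref{Sec:method}, and then prove the main theorem.

\subsection{The Exceptional Group of Type $E_6$}

We number the simple roots as in \cite{Bou}:
\[
\renewcommand{\arraystretch}{0.9}
\begin{array}{ccccccccc}
&&&&\alpha_2\\
&&&&|\\
\alpha_1&-&\alpha_3&-&\alpha_4&-&\alpha_5&-&\alpha_6
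\end{array}
\]
Let $P=P_i$ be the maximal parabolic subgroup with $\Delta_M=\Delta\setminus\{\alpha_i\}$. The diagram automorphism exchanges $P_1$ with $P_6$ and $P_3$ with $P_5$, so we take $i\le4$.

The roots of level $n\ge1$ are the weights of a representation of the derived group of $M$. Restrict the corresponding complex representation to the principal $\SL_2$, for which a root $\beta$ has weight $\gen{2\rho_M,\beta}=2(h(\beta)-nt_0)$. An irreducible summand $(d)$ of dimension $d$ accounts for $d$ roots whose heights are consecutive and centered at $nt_0$. We call it a \emph{string} of level $n$ and length $d$.

The strings are listed in Table \ref{Tab:strings}. They follow from the Clebsch--Gordan rule and the decompositions $\Lambda^2(5)=(7)+(3)$, $\Lambda^3(6)=(10)+(6)+(4)$ and, for the half-spin representation of $D_5$, $(11)+(5)$. They can also be read off the list of positive roots in \cite[Planche~V]{Bou}.

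\begin{table}[H]
\[
\begin{array}{|c|c|c|c|c|l|l|}
\hline
i&\Phi_M&t_0&n&\text{representation}&\text{lengths }d&\text{heights}\\ \hline
1&D_5&6&1&\text{half-spin}&11,5&[1,11],[4,8]\\ \hline
2&A_5&\frac{11}2&1&\Lambda^3\C^6&10,6,4&[1,10],[3,8],[4,7]\\
&&&2&\C&1&[11,11]\\ \hline
3&A_1+A_4&\frac92&1&\C^2\otimes\Lambda^2\C^5&8,6,4,2&[1,8],[2,7],[3,6],[4,5]\\
&&&2&\Lambda^4\C^5&5&[7,11]\\ \hline
4&A_1+2A_2&\frac72&1&\C^2\otimes\C^3\otimes\C^3&6,4,4,2,2&[1,6],[2,5],[2,5],[3,4],[3,4]\\
&&&2&\Lambda^2\C^3\otimes\Lambda^2\C^3&5,3,1&[5,9],[6,8],[7,7]\\
&&&3&\C^2&2&[10,11]\\ \hline
\end{array}
\]
\caption{The strings in $\Phi_P$.}\label{Tab:strings}
\end{table}

\begin{Lem}\label{Lem:stab}
If $i=4$, $\ord(\chi)=3$ and $s=\pm\frac12$, then $|W_\lambda|=3$. In all other cases $W_\lambda=W_\lambda^0$.
\end{Lem}

\begin{proof}
Let $\eta=\chi\circ\omega$ be the unitary part of $\lambda$, and let $k=\ord(\chi)$. The stabilizer of $\Real\lambda$ in $W_\eta$ is $W_\lambda$. Its stabilizer in $W_\eta^0$ is $W_\lambda^0$, because the stabilizer of a point in a finite or affine Weyl group is generated by reflections \cite[Ch.~V, \S3.3]{Bou}. Thus $W_\eta=W_\eta^0$ implies $W_\lambda=W_\lambda^0$.

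If $k=1$ then $W_\eta=W_\eta^0=W$, and if $k=\infty$ then $W_\eta=W_\eta^0=W_M$. Otherwise put $p=\omega/k$, and let $\Lambda\supset Q$ be the weight and root lattices. Then $w\in W_\eta$ if and only if $wp-p\in\Lambda$. By the fact just quoted, $w\in W_\eta^0$ if and only if $wp-p\in Q$. For $k=2$ these conditions agree, since $2(wp-p)\in Q$ and $[\Lambda:Q]=3$.

Let $k\ge3$, and let $\theta$ be the highest root, so that $n(\theta)\le3$. Then $p$ lies in the closed fundamental alcove. Its coordinates on the extended Dynkin diagram are $1/k$ at $\alpha_i$, $1-n(\theta)/k$ at the affine node, and $0$ elsewhere. We have $W\ltimes\Lambda=(W\ltimes Q)\rtimes C$, where $C$ has order $3$, preserves the alcove and rotates the extended diagram \cite[Ch.~VI, \S2.3]{Bou}. The closed alcove meets each orbit of $W\ltimes Q$ once. So $W_\eta\ne W_\eta^0$ exactly when $C$ fixes $p$, that is, when $i=4$ and $k=3$.

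In this case $W_\eta^0$ is the Weyl group of the system of type $3A_2$ with base
\[
\{\alpha_1,\alpha_3\}\cup\{\alpha_6,\alpha_5\}\cup\{-\theta,\alpha_2\},
\]
and $W_\eta=W_\eta^0\rtimes\gen{\kappa}$, where $\kappa$ has order $3$ and permutes the three pairs cyclically. Let $y$ be the $W_\eta^0$-conjugate of $\Real\lambda$ which is dominant for this base. Then $W_\lambda\ne W_\lambda^0$ if and only if $\kappa y=y$. By \eqref{Eq:lambda}, the values of $y$ on the positive roots of each of the first two factors are $1,1,2$. On the third factor they are $1$, $|3s+\frac12|$ and $|3s-\frac12|$, in some order. Hence $\kappa y=y$ if and only if $s=\pm\frac12$, and then the stabilizer of $y$ in $W_\eta$ is $\gen\kappa$.
\end{proof}

\subsection{The Degenerate Principal Series of $E_6$}

The contragredient of $I_P(\chi,s)$ is $I_P(\chi^{-1},-s)$. Passing to it preserves regularity and reducibility, and exchanges socle and cosocle. We therefore state the result for $s\le0$.

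\begin{Thm}[Halawi--Segal]\label{Thm:main}
Let $\chi$ be unitary, let $s\le0$, and let $\pi=I_{P_i}(\chi,s)$. The following table lists all cases in which $\pi$ is non-regular and all cases in which it is reducible.
\[
\begin{array}{|c|c|l|l|}
\hline
i&\ord(\chi)&\text{non-regular for }s=&\text{reducible for }s=\\ \hline
1,6&1&-5,-4,-3,-2,-1,0&-6,-3\\ \hline
2&1&-\frac92,-\frac72,-\frac52,-\frac32,-\frac12,0&-\frac{11}2,-\frac72,-\frac52,-\frac12\\
&2&0&-\frac12\\ \hline
3,5&1&-\frac72,-\frac52,-\frac32,-1,-\frac12,0&-\frac92,-\frac72,-\frac52,-\frac32\\
&2&-1,-\frac12,0&-\frac32\\ \hline
4&1&-\frac52,-\frac32,-1,-\frac12,-\frac16,0&-\frac72,-\frac52,-\frac32,-1,-\frac12\\
&2&-1,-\frac12,0&-\frac32,-1,-\frac12\\
&3&-\frac12,-\frac16&-\frac12\\ \hline
\end{array}
\]
The cosocle of $\pi$ is always irreducible. The socle is irreducible except when $i=4$, $\ord(\chi)=3$ and $s=-\frac12$, where it is a sum of three inequivalent irreducible representations. Each irreducible subrepresentation and each irreducible quotient has multiplicity one in $\pi$.
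\end{Thm}

\begin{proof}
Property \eqref{E} holds for all $s\le0$, by Proposition \ref{Prop:E}.

\medskip\noindent\textbf{Subrepresentations and quotients.}
The assertions on the socle follow from Proposition \ref{Prop:socle} and Lemma \ref{Lem:stab}. For $s<0$, those on the cosocle are Lemma \ref{Lem:quot}(1). For $s=0$, the representation $\pi$ is unitary, so it equals its socle and is irreducible.

\medskip\noindent\textbf{Reducibility.}
Let $s<0$. By \eqref{Eq:lambda}, the characters $\lambda_\beta$ along a string of level $n$ and length $d$ are
\begin{equation}\label{Eq:string}
\chi^n\nu^{ns+j},\qquad j=-\tfrac{d-1}2,\ -\tfrac{d-1}2+1,\ \dots,\ \tfrac{d-1}2 .
\end{equation}
The product defining $c$ therefore telescopes:
\[
c(z)=\prod_{\text{strings}}\frac{\zeta\big(\chi^n\nu^{\,nz-(d-1)/2}\big)}{\zeta\big(\chi^n\nu^{\,nz+(d+1)/2}\big)} .
\]
The function $\zeta$ has no zeros, and its only pole is at the trivial character. As $s<0$, the numerators are finite at $z=s$. By Proposition \ref{Prop:red},
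\begin{equation}\label{Eq:red}
\pi\text{ is reducible}\iff \chi^n=1\text{ and }s=-\frac{d+1}{2n}\text{ for some string.}
\end{equation}
Table \ref{Tab:strings} now gives the last column.

\medskip\noindent\textbf{Regularity.}
The group $W_\lambda^0$ is non-trivial if and only if one of the characters \eqref{Eq:string} is trivial. This means that, for some string, $\chi^n=1$ and $ns\in\{-\frac{d-1}2,-\frac{d-1}2+1,\dots,\frac{d-1}2\}$. By Lemma \ref{Lem:stab}, the only other non-regular case is $i=4$, $\ord(\chi)=3$, $s=-\frac12$. Table \ref{Tab:strings} now gives the third column.
\end{proof}

\appendix

\section{An Injectivity Rule Coming from Levi Subgroups of Type $A_2$}\label{App:A2}

The following lemma reflects the irreducibility of a representation of $\operatorname{GL}_3$ induced from two nested segments \cite{Zel}, which also underlies the $A_2$-branching rule of \cite{HS}. We prove it directly.

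\begin{Lem}\label{Lem:A2}
Let $\alpha,\gamma\in\Delta$ be neighbors, and suppose that $\mu_\alpha=\nu$ and $\mu_\gamma=\nu^{-1}$. Then $K_\alpha(\mu)\cap V_\gamma(\mu)=0$.
\end{Lem}

\begin{proof}
Let $H\cong\SL_3(F)$ be generated by $H_\alpha$ and $H_\gamma$. The intersection is stable under right translation by $G$. If it is non-zero, then the restrictions of its elements to $H$ form a non-zero subrepresentation of an unramified principal series of $H$. By (F4), one such restriction $\phi\ne0$ is Iwahori-fixed.

The function $\phi$ is determined by its values on $H(\cO)$. There it factors through $\SL_3(\mathbb{F}_q)$ and is constant on Bruhat cells, so we view it as a function on the Weyl group $S_3$. The definitions of $V_\gamma$ and $K_\alpha$ give
\[
\phi(s_\gamma x)=\phi(x)\ \text{ for all }x,\qquad \phi(x)+q\,\phi(s_\alpha x)=0\ \text{ if }\ell(s_\alpha x)>\ell(x).
\]
Thus $\phi(x)=(-q)^{-m}\phi(1)$ whenever $x$ has a reduced word in which $s_\alpha$ appears $m$ times. The relation $s_\gamma s_\alpha s_\gamma=s_\alpha s_\gamma s_\alpha$ yields $-q^{-1}\phi(1)=q^{-2}\phi(1)$. Hence $\phi=0$, a contradiction.
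\end{proof}

\section{Application of the Injectivity Rules to $E_6$}\label{App:chains}

\begin{Prop}\label{Prop:E}
If $G$ is of type $E_6$ and $s\le0$, then $I_P(\chi,s)$ has property \eqref{E}.
\end{Prop}

\begin{proof}
For each $P$, Table \ref{Tab:chains} describes a sequence $u_0=1,u_1,u_2,\dots$ in $W$. Row $r$ shows the labels of $u_{r-1}$, and $u_r=s_\alpha u_{r-1}$, where $\alpha$ is the boxed node. Let $\beta_r=u_{r-1}^{-1}\alpha$, so that the boxed label is $n(\beta_r)t-h(\beta_r)$.

\begin{table}[p]
\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|ccccc|c|c|}
\hline
P&r&\alpha_1&\alpha_3&\alpha_4&\alpha_5&\alpha_6&\alpha_2&\text{Case}\\ \hline
P_1&1&\boxed{t-1}&-1&-1&-1&-1&-1&\text{II}\\
&2&1-t&\boxed{t-2}&-1&-1&-1&-1&\text{II}\\
&3&-1&2-t&\boxed{t-3}&-1&-1&-1&\text{II}\\
&4&-1&-1&3-t&\boxed{t-4}&-1&t-4&\text{II}\\
&5&-1&-1&-1&4-t&t-5&\boxed{t-4}&\text{II}\\
&6&-1&-1&\boxed{t-5}&4-t&t-5&4-t&\text{II}\\
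&7&-1&t-6&5-t&-1&\boxed{t-5}&-1&\text{II}\\ \hline
P_2&1&-1&-1&-1&-1&-1&\boxed{t-1}&\text{II}\\
&2&-1&-1&\boxed{t-2}&-1&-1&1-t&\text{II}\\
&3&-1&\boxed{t-3}&2-t&t-3&-1&-1&\text{II}\\
&4&t-4&3-t&-1&\boxed{t-3}&-1&-1&\text{II}\\
&5&t-4&3-t&\boxed{t-4}&3-t&t-4&-1&\text{II}\\
&6&\boxed{t-4}&-1&4-t&-1&t-4&t-5&\text{II}\\
&7&4-t&t-5&4-t&-1&\boxed{t-4}&t-5&\text{II}\\ \hline
P_3&1&-1&\boxed{t-1}&-1&-1&-1&-1&\text{II}\\
&2&t-2&1-t&\boxed{t-2}&-1&-1&-1&\text{II}\\
&3&\boxed{t-2}&-1&2-t&t-3&-1&t-3&\text{II}\\
&4&2-t&\boxed{t-3}&2-t&\ul{t-3}&-1&t-3&\text{III}\\
&5&-1&3-t&-1&t-3&-1&\boxed{t-3}&\text{II}\\
&6&-1&3-t&t-4&\boxed{t-3}&-1&3-t&\text{II}\\
&7&-1&3-t&\boxed{2t-7}&3-t&\ul{t-4}&3-t&\text{III}\\
&8&-1&t-4&7-2t&t-4&\boxed{t-4}&t-4&\text{I}\\
&9&-1&\ul{t-4}&7-2t&\boxed{2t-8}&4-t&\ul{t-4}&\text{III}\\ \hline
P_4&1&-1&-1&\boxed{t-1}&-1&-1&-1&\text{II}\\
&2&-1&\boxed{t-2}&1-t&t-2&-1&t-2&\text{II}\\
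&3&t-3&2-t&-1&t-2&-1&\boxed{t-2}&\text{II}\\
&4&t-3&2-t&t-3&\boxed{t-2}&-1&2-t&\text{II}\\
&5&\ul{t-3}&2-t&\boxed{2t-5}&2-t&t-3&2-t&\text{III}\\
&6&\boxed{t-3}&t-3&5-2t&t-3&t-3&t-3&\text{I}\\
&7&3-t&\boxed{2t-6}&5-2t&\ul{t-3}&t-3&\ul{t-3}&\text{III}\\
&8&t-3&6-2t&-1&t-3&\boxed{t-3}&t-3&\text{I}\\
&9&t-3&6-2t&-1&\boxed{2t-6}&3-t&t-3&\text{II}\\ \hline
\end{array}
\]
\caption{Within each block, a row is obtained from the one above it by reflecting in the boxed node. The node $\alpha_2$ is a neighbor of $\alpha_4$ only.}\label{Tab:chains}
\end{table}

\medskip\noindent\textbf{The roots $\beta_r$.}
Each $\beta_r$ has positive level, so it is positive. Hence the words are reduced, the $\beta_r$ are distinct, and $\Inv(u_r)=\{\beta_1,\dots,\beta_r\}$. The boxed labels show that:
\begin{enumerate}
\item[(a)] the ratio $h(\beta_r)/n(\beta_r)$ is non-decreasing in $r$;
\item[(b)] every positive root with $n(\beta)t_0-h(\beta)\ge1$ is one of the $\beta_r$.
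\end{enumerate}
To see (b), note that by Table \ref{Tab:strings} the roots in question have the following heights, and that none has level $3$.
\[
\begin{array}{c|c|c|c|c}
&P_1&P_2&P_3&P_4\\ \hline
\text{level }1&1,2,3,4,4,5,5&1,2,3,3,4,4,4&1,2,2,3,3,3&1,2,2,2\\
\text{level }2&&&7,8&5,6,6
\end{array}
\]

Now fix $\chi$ and $t=s+t_0\le t_0$. By (a), the rows whose boxed label is positive at $t$ are the first $m$ rows, for some $m\ge0$. Put $w=u_m$.

\medskip\noindent\textbf{The element $w$ is faithful.}
The element $u_0=1$ is faithful, and we apply Lemma \ref{Lem:rules} to rows $1,\dots,m$ in turn.
\begin{itemize}
\item In a row of type I, the boxed label is at most $\frac12$, since $t\le t_0$. So Case I applies.
\item In a row of type II, the boxed node has a neighbor with label $-1$. So Case II applies.
\item In a row of type III, Case I applies unless the boxed label takes the value $1$. Suppose it does. Then each underlined label takes the value $0$ or $\frac12$, except in row $4$ for $P_3$, where it takes the value $1$ and has the marked neighbor $\alpha_6$. So the reflections in the underlined nodes fall under Case I or Case II. These nodes are orthogonal to each other and to the boxed node. After reflecting in them, the node lying between them and the boxed node has label $-1$. So Case III applies.
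\end{itemize}

\medskip\noindent\textbf{Reaching an anti-dominant character.}
Let $\beta$ be a root with $\gen{\Real\lambda,\beta}\ge1$. If $\beta>0$, then $\beta\in\Inv(w)$, by (b) and the choice of $m$. If $\beta<0$, then $-\beta\notin\Inv(w)$, since $\Real\lambda$ is positive on $\Inv(w)$. In both cases $w\beta<0$. It follows that $\gen{\Real w\lambda,\delta}<1$ for every positive root $\delta$.

Choose $v\in W$ such that $vw\lambda$ is anti-dominant. Every $\delta\in\Inv(v)$ satisfies $0\le\gen{\Real w\lambda,\delta}<1$, so $N_v(w\lambda)$ is bijective. The operator $N_{vw}(\lambda)\doteq N_v(w\lambda)N_w(\lambda)$ is defined by Lemma \ref{Lem:ad}(2), and it is injective on $\pi$. Thus $u=vw$ satisfies \eqref{E}.
\end{proof}

\clearpage
\end{document}
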